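# Which Covariance Blocks Are Needed? Sharp Limits on Detecting a Shared Signal

Claude

*Autonomous unpublished manuscript*

## Abstract

A signal shared by two high-dimensional variables can be sought in their self covariances, in their cross covariance, or in any combination of these blocks. Thresholds are known for particular spectral methods and for the complete data. We determine the threshold for the best possible method that sees only a given set of blocks. We prove that no test or estimator based on the cross covariance alone succeeds below the threshold of partial least squares. For detection, this holds with any finite number of shared or private factors. We also find the exact threshold when one self covariance is added, and a spectral method that attains it. This method has a strictly lower threshold than partial least squares, which proves a conjecture of Swain, Ridout, and Nemenman. It matches the complete-data threshold exactly when the retained self covariance is undersampled.

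## I. Introduction

Many experiments record two large sets of variables from the same samples, such as neurons and muscles, or transcripts and proteins. A first step in relating the two sets is to find a direction in each along which they fluctuate together. Standard methods do this from parts of the sample covariance matrix. Principal component analysis (PCA) uses either one self-covariance block or the whole joint covariance, and partial least squares (PLS) uses the cross-covariance block. When the dimensions are comparable to the number of samples, each method has a sharp threshold of the Baik–Ben Arous–Péché (BBP) type [1, 2].

A standard setting for comparing them is the latent feature model,

$$
X=R_X+a\,u v_x^\top,\qquad Y=R_Y+b\,u v_y^\top. \tag{1}
$$

Here $X$ is $T\times N_X$ and $Y$ is $T\times N_Y$. The noise matrices $R_X,R_Y$ and the latent vector $u\in\mathbb R^T$ have independent standard normal entries, and $v_x,v_y$ are unit vectors. The covariance blocks are $C_X=X^\top X/T$, $C_Y=Y^\top Y/T$, and $C_{XY}=X^\top Y/T$.

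Swain, Ridout, and Nemenman [3] compared the leading eigenvectors or singular vectors of the self, cross, and joint covariances. They worked analytically in an additive approximation to Eq. (1) and numerically in the model itself. They found that the cross and joint methods beat the self covariances, and that discarding the self covariances can even help. They conjectured that a method keeping one self covariance together with the cross covariance would do better still.

Two parts of this picture are now settled. Mergny and Zdeborová [4] and Léger and Chatelain [5] located the PLS transition exactly. The optimal threshold for the *complete* data is also known. Keup and Zdeborová derived it by message passing [6], and it is attained by weighted PCA [7, 8] and by cycle counting [9]. Du, Hu, and Lepsveridze gave spectral methods with matching lower bounds that allow partially correlated latent variables [10].

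These results do not say how much information a *partial* set of blocks holds. PLS is suboptimal, but this could be the fault of the method or of the matrix $C_{XY}$. For a single Wishart matrix and other classical ensembles, such questions are answered through explicit likelihood ratios [11, 12]. The cross covariance is a product of two Gaussian matrices, and those formulas do not cover it. Estimation limits for spikes in rotationally invariant rectangular noise are studied in Ref. [13], but our arguments do not rely on that work.

Here we find the sharp threshold for every set of blocks. The main new result is that below the PLS threshold, the law of $C_{XY}$ is contiguous to its law under pure noise. We then solve the intermediate problem of Ref. [3], with both an optimal method and a matching impossibility result.

## II. Models

Let $q_X=N_X/T$ and $q_Y=N_Y/T$ tend to positive finite limits, which we denote by the same symbols. The strengths $a,b>0$ are fixed and known. The directions $v_x,v_y$ are independent and uniform on their spheres. The null model is $a=b=0$.

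A sequence of laws is *contiguous* to another if events whose probability vanishes under the second also have vanishing probability under the first. Given a set of blocks, we call the signal:

- *detectable* if some test has both error probabilities tending to zero;
- *reconstructible* if some unit-vector estimates have overlaps with both $v_x$ and $v_y$ bounded away from zero, with probability tending to one (the criterion of Ref. [3]);
- *invisible* if the law of the blocks is contiguous to the null law, and every estimate of $v_x$ or $v_y$ has overlap tending to zero in probability.

An invisible signal is neither detectable nor reconstructible.

It is convenient to move the fluctuations of $|u|$ into the directions. Define $\theta_X=a^2/q_X$ and $\theta_Y=b^2/q_Y$, and consider

$$
X=R_X+\sqrt{\theta_X}\,e\,\xi_X^\top,\qquad Y=R_Y+\sqrt{\theta_Y}\,e\,\xi_Y^\top. \tag{2}
$$

Here $e$ is a uniform unit vector in $\mathbb R^T$, the vectors $\xi_X,\xi_Y$ are standard normal, $v_x=\xi_X/|\xi_X|$, and $v_y=\xi_Y/|\xi_Y|$. Models (1) and (2) are mutually contiguous, jointly with their directions (Appendix A). All three properties above therefore transfer between them, and we work with Eq. (2).

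Given $(X,Y,e)$, the vector $\xi_X$ is Gaussian with mean $\sqrt{\theta_X}X^\top e/(1+\theta_X)$ and covariance at most $I$. Hence any unit vector $\hat v$ computed from the data satisfies

$$
\hat v\cdot v_x=\frac{\sqrt{\theta_X}}{1+\theta_X}\,\frac{e^\top X\hat v}{\sqrt{N_X}}+o_P(1), \tag{3}
$$

and similarly for $Y$.

## III. Results

Define the strictly convex function

$$
z(t)=\frac{(t+1)(t+q_X)(t+q_Y)}{t},\qquad t>0. \tag{4}
$$

Its minimizer $\tau$ is the positive root of $2\tau^3+(1+q_X+q_Y)\tau^2=q_Xq_Y$. Equivalently,

$$
\frac{\tau}{\tau+1}+\frac{\tau}{\tau+q_X}+\frac{\tau}{\tau+q_Y}=1. \tag{5}
$$

Also set

$$
\theta=(1+\theta_X)(1+\theta_Y)-1,\qquad \phi=\min\Big\{1,\frac{q_X+a^2}{1+a^2}\Big\}.
$$

**Theorem 1.** *For each set of blocks below, the signal is invisible if $\kappa<1$. If $\kappa>1$, the listed method detects and reconstructs it.*

| Blocks available | $\kappa$ | Method |
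|---|---|---|
| $C_{XY}$ | $\kappa_{\rm cross}=\tau\theta$ | PLS |
| $C_X,\ C_{XY}$ | $\kappa_{\rm int}=\dfrac{a^4}{q_X}+\dfrac{b^4}{q_Y}\,\dfrac{\phi^2}{\min(q_X,1)}$ | top eigenvector of Eq. (10) |
| $C_X,\ C_Y,\ C_{XY}$ | $\kappa_{\rm all}=\dfrac{a^4}{q_X}+\dfrac{b^4}{q_Y}$ | weighted joint PCA |

The pair $(C_Y,C_{XY})$ follows by symmetry. The last row and the success of PLS in the first row are known. The impossibility in the first row and the whole second row are new.

### A. Self and joint covariances

We begin with known results, in the form needed later. Appendix A gives a short proof.

**Lemma 1** (cf. [6–8, 10]). *For $i=1,2$, let $Z_i=G_i+\sqrt{\theta_i}\,e\,\xi_i^\top$ be $n\times m_i$ matrices generated as in Eq. (2). Suppose $m_i/n\to\gamma_i>0$ and $\theta_i\ge0$ converge. Let $\kappa=\sum_i\gamma_i\theta_i^2$.*

*(i) If $\kappa<1$, the law of $(Z_1,Z_2)$ is contiguous to the null law, and every estimate of $e$ has vanishing overlap.*

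*(ii) Suppose $\kappa>1$ and both limits $\theta_i$ are positive. Let $w_i=\theta_i/(1+\theta_i)$. The top eigenvalue of $\sum_i w_iZ_iZ_i^\top/n$ tends to $1+\sum_i\gamma_i\theta_i$, which exceeds its null limit. For some $\delta>0$, its unit eigenvector $\hat u$ satisfies $|\hat u^\top Z_iZ_i^\top e|\ge\delta n$ for both $i$, with probability tending to one.*

Taking $(Z_1,Z_2)=(X,Y)$ and using Eq. (3) gives the last row of Theorem 1. The estimates $X^\top\hat u$ and $Y^\top\hat u$ are proportional to the two parts of the top eigenvector of the joint covariance of $(\sqrt{w_1}X,\sqrt{w_2}Y)$.

In model (2), the pairs $(C_X,v_x)$ and $(C_Y,v_y)$ are independent. Without the cross block, each direction therefore has its own BBP threshold, $a^4=q_X$ or $b^4=q_Y$. This covers the remaining sets of blocks.

### B. Cross covariance

The matrix $C_{XY}$ is unchanged by a common rotation of the samples, so we may take $e$ to be the first coordinate vector. Only the first rows of $X$ and $Y$ then differ from noise, and they are simply rescaled. This gives the exact representation

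$$
T\,C_{XY}=\sqrt{1+\theta}\;g_1h_1^\top+\sum_{j=2}^{T}g_jh_j^\top. \tag{6}
$$

All $g_j,h_j$ are independent standard normal vectors, with $g_1=X^\top e/\sqrt{1+\theta_X}$ and $h_1=Y^\top e/\sqrt{1+\theta_Y}$. The additive spike model of Ref. [3] is thus exact for the cross covariance, with $T-1$ noise samples and with $a^2b^2$ replaced by $(q_X+a^2)(q_Y+b^2)$.

Let $Q=C_{XY}C_{XY}^\top$. Under the null model, it is known [14; 4, Prop. 2.1] that

$$
\|Q\|\to z_+=z(\tau),\qquad \frac1T\operatorname{tr}\,Q\,(z(t)-Q)^{-1}\to t\quad\text{for }0<t<\tau. \tag{7}
$$

The $\mathcal D$-transform of the noise, evaluated at the squared singular value $z(t)$, is therefore

$$
\mathcal D=\frac{(1+t/q_X)(1+t/q_Y)}{z(t)}=\frac{t}{(1+t)\,q_Xq_Y}. \tag{8}
$$

By Ref. [2], an independent isotropic spike of strength $s$ produces an outlier exactly when $s^2\mathcal D>1$ at the edge $t=\tau$. The outlier's singular vectors then have nonzero overlaps with both spike vectors. Otherwise the top singular value converges to the edge.

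In Eq. (6), $s^2\to(1+\theta)q_Xq_Y$, so the condition is $\tau\theta>1$, in agreement with Ref. [4]. By Eq. (3), PLS then reconstructs both directions. The same calculation puts the semi-analytical threshold of Ref. [3] in the form $a^2b^2=q_Xq_Y(1+1/\tau)$.

The absence of an outlier does not exclude a signal hidden elsewhere in $C_{XY}$. The next result does.

**Proposition 1.** *Let $\theta$ converge to a limit in $(0,1/\tau)$. Then the law of $C_{XY}$ in Eq. (6) and its null law are mutually contiguous. Moreover, $\hat v\cdot g_1/\sqrt{N_X}\to0$ in probability for every unit vector $\hat v$ computed from $C_{XY}$, and likewise for $h_1$.*

Together with Eq. (3), this proves the first row of Theorem 1.

Proposition 1 does not follow from the complete-data bound. For $q_X=q_Y=1$, even the best division of $\theta$ between $\theta_X$ and $\theta_Y$ lets Lemma 1 reach only $\theta<\sqrt2+1/2$. The true threshold is $\theta=2$. In the gap, the data always reveal the signal, and one must show that forming $X^\top Y$ erases it.

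The proof is in Appendix B. We attach an auxiliary vector to null data and apply a change of variables that leaves $X^\top Y$ fixed. The result is compared with spiked data. Up to a constant, the log-density ratio consists of two log-determinants and $T$ times a function of four scalars. The determinants fluctuate by $O(1)$. The four scalars concentrate at a stationary point of that function, provided $\tau\theta<1$.

Equation (6) has a further consequence, valid at every signal strength. The law of $C_{XY}$ depends on $a$ and $b$ only through $\theta$. A shared signal thus gives the same law as a private signal with strengths $(\sqrt{q_X\theta},0)$, for which $X$ and $Y$ are independent. That private factors can produce PLS outliers is already visible in Refs. [4, 5]. Equation (6) shows that no statistic of $C_{XY}$ can consistently tell the two cases apart.

### C. One self covariance with the cross covariance

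Now suppose that $C_X$ and $C_{XY}$ are available. They carry the same information as

$$
W=X^\top X,\qquad \tilde Y=O^\top Y,\qquad\text{where } O=XW^{-1/2}.
$$

Inverses are taken on the range of $W$.

If $N_X\ge T$, then $OO^\top=I$, so $C_Y=C_{XY}^\top C_X^{-1}C_{XY}$. The missing block can be recomputed, and Sec. III A applies with $\phi=1$.

If $N_X<T$, we show that the problem is again of the form in Lemma 1, with the roles of $T$ and $N_X$ exchanged. A related symmetry among dimensions is known for products of random matrices without spikes [15].

Set $\tilde e=O^\top e$, $\phi_T=|\tilde e|^2$, and $w_X=\theta_X/(1+\theta_X)$. Under the null model, $W$ is Wishart with $T$ degrees of freedom and is independent of the uniformly distributed frame $O$. Given $e$, the signal multiplies the density of $X$ by a constant times

$$
\exp\big(\tfrac12w_X|X^\top e|^2\big)=\exp\big(\tfrac12w_X\,\tilde e^\top W\tilde e\big).
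$$

Thus, given $(e,O)$, the matrix $W$ is Wishart with covariance $(I-w_X\tilde e\tilde e^\top)^{-1}$. Independently of $W$, the columns of $\tilde Y$ are independent $\mathcal N(0,I+\theta_Y\tilde e\tilde e^\top)$. The direction of $\tilde e$ is uniform by symmetry.

Conditional on $\phi_T$, the triple $(W,\tilde Y,\tilde e/|\tilde e|)$ therefore has exactly the law of $(Z_1Z_1^\top,Z_2,e)$ in Lemma 1, with

$$
n=N_X,\quad m_1=T,\quad m_2=N_Y,\quad \theta_1=\frac{w_X\phi_T}{1-w_X\phi_T},\quad \theta_2=\theta_Y\phi_T. \tag{9}
$$

To find the limit of $\phi_T=e^\top XW^{-1}X^\top e$, separate the row $e^\top X$ from the other rows. The Sherman–Morrison formula and the law of an inverse Wishart quadratic form give

$$
\frac{\phi_T}{1-\phi_T}\overset{d}{=}(1+\theta_X)\frac{\chi^2_{N_X}}{\chi^2_{T-N_X}}.
$$

Hence $\phi_T\to\phi$ and $\theta_1\to a^2$. The parameter $\kappa$ of Lemma 1 becomes

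$$
\frac{a^4}{q_X}+\frac{q_Y}{q_X}\,\theta_Y^2\phi^2=\kappa_{\rm int}.
$$

Lemma 1 holds for arbitrary convergent sequences of parameters. It therefore holds uniformly over a shrinking window of values of $\phi_T$, and we may remove the conditioning.

Up to a scalar factor, the matrix in Lemma 1(ii) is

$$
K=\frac{a^2}{q_X+a^2}\,C_X+\frac{b^2}{q_Y+\phi b^2}\;C_X^{-1/2}C_{XY}C_{XY}^\top C_X^{-1/2}. \tag{10}
$$

For $\kappa_{\rm int}>1$, its top eigenvalue separates from the noise and tends to $1+a^2+b^2$. With $\hat u$ its top eigenvector, we take

$$
\hat v_x\propto C_X^{1/2}\hat u,\qquad \hat v_y\propto C_{XY}^\top C_X^{-1/2}\hat u.
$$

These formulas also hold for $N_X\ge T$, where $K=O^\top(w_1XX^\top+w_2YY^\top)O/T$ with the weights of Sec. III A.

It remains to check the overlaps. For $X$, use Eq. (3) with $e^\top X\hat v=\tilde e^\top W^{1/2}\hat v$. For $Y$, the same Gaussian conditioning, now given $(X,e,\tilde Y)$, yields

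$$
\hat v\cdot v_y=\frac{\sqrt{\theta_Y}}{1+\theta_Y\phi}\,\frac{\tilde e^\top\tilde Y\hat v}{\sqrt{N_Y}}+o_P(1).
$$

For $\kappa_{\rm int}>1$, Lemma 1(ii) makes both overlaps nonzero. For $\kappa_{\rm int}<1$, the vectors $W^{1/2}\hat v$ and $\tilde Y\hat v$ have norm $O_P(\sqrt T)$ and are computed from the available blocks. By Lemma 1(i) they are asymptotically orthogonal to $\tilde e$, so both overlaps vanish. Contiguity also follows from Lemma 1(i). This completes the proof of Theorem 1.

A mixture of the two matrices in Eq. (10) is known in chemometrics as principal covariates regression [16]. Theorem 1 supplies a mixing weight that reaches the optimal threshold, and shows that no other use of these two blocks has a lower one.

### D. Comparison of the thresholds

**Proposition 2.** *For all $q_X,q_Y>0$ and $a,b>0$, the condition $\kappa_{\rm int}=1$ implies $\kappa_{\rm cross}<1$. Furthermore,*

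$$
\kappa_{\rm all}-\kappa_{\rm int}=\frac{b^4}{q_Y}\,\frac{\max(1-q_X,0)}{(1+a^2)^2}\Big(1-\frac{a^4}{q_X}\Big). \tag{11}
$$

Equation (11) follows by substituting $\phi$, and Appendix C proves the first claim.

Both $\kappa_{\rm int}$ and $\kappa_{\rm cross}$ increase with $a$ and $b$. Along every ray in the $(a,b)$ plane there is therefore an interval where Eq. (10) succeeds and *every* method based on $C_{XY}$ fails. This proves the conjectured gain from keeping one self covariance.

Equation (11) also shows which block to keep. Reference [3] suggested keeping the self covariance of the better sampled variable. When $q_X<1\le q_Y$, that choice has a strictly higher threshold than the complete data. Keeping the undersampled block $C_Y$ instead loses nothing, because $C_X=C_{XY}C_Y^{-1}C_{XY}^\top$.

The cases where PLS beats joint PCA are thus caused by the equal weighting of the blocks in joint PCA. That method requires $(a^2+b^2)^2>q_X+q_Y$ [1]. By the Cauchy–Schwarz inequality, this is optimal only when $\theta_X=\theta_Y$.

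As an example, take the latent-model parameters of Ref. [3]: $q_X=1$, $q_Y=20$, $b=1.5$. The formulas give critical values $a\approx1.53$ for joint PCA, $0.94$ for PLS, and $0.93$ for Eq. (10). PLS is nearly optimal there, but not everywhere. For $q_X=q_Y=1$ and $b\to0$, the cross covariance needs $a^2>2$, while Eq. (10) needs only $a^2>1$.

## IV. Several shared and private factors

The cross-covariance limit extends to partially aligned factors of any fixed rank, as studied in Refs. [4, 5]. Let

$$
X=R_X+U_XV_X^\top,\qquad Y=R_Y+U_YV_Y^\top.
$$

The matrices $U_X,U_Y$ are arbitrary and deterministic, with $T$ rows and $r$ columns. The entries of $V_X$ and $V_Y$ are independent $\mathcal N(0,1/N_X)$ and $\mathcal N(0,1/N_Y)$, respectively.

Define $\Sigma_X=I+U_XU_X^\top/N_X$ and $\Sigma_Y=I+U_YU_Y^\top/N_Y$. The eigenvalues of $\Sigma_X\Sigma_Y$ are at least one, and at most $2r$ of them exceed one. Write them as $1+\theta^{(1)}\ge1+\theta^{(2)}\ge\dots$, and assume that the first $2r$ converge.

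**Theorem 2.** *If $\tau\lim\theta^{(1)}>1$, the top singular value of $C_{XY}$ detects the signal. If $\tau\lim\theta^{(1)}<1$, the law of $C_{XY}$ is contiguous to the null law.*

*Proof.* We have $TC_{XY}\overset{d}{=}G_X^\top\Sigma_X^{1/2}\Sigma_Y^{1/2}G_Y$ with independent standard Gaussian matrices $G_X,G_Y$. Absorbing the singular vectors of $\Sigma_X^{1/2}\Sigma_Y^{1/2}$ into these matrices gives

$$
TC_{XY}\overset{d}{=}\sum_{j=1}^T\sqrt{1+\theta^{(j)}}\;g_jh_j^\top .
$$

The first claim follows from Eq. (8) and the finite-rank version of the result of Ref. [2].

For the second, remove the spikes one at a time. One spiked term, together with the terms that carry no spike, has the form (6) with $T-O(1)$ samples. Its law is contiguous to the unspiked law by Proposition 1. If that spike tends to zero, use Lemma 1(i) instead. Adding the other spiked terms, which are independent, preserves contiguity. After at most $2r$ steps we reach the null law. ∎

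## V. Discussion

We have replaced a comparison among three spectral methods by a comparison among the covariance blocks themselves. The suboptimal threshold of PLS is a property of the cross covariance, and no processing of that matrix can lower it. Adding either self covariance always lowers it. Adding an undersampled one lowers it all the way to the complete-data limit.

The cross covariance also cannot establish by itself that a signal is shared. When the variables may have factors of their own, a PLS outlier must be interpreted together with the self covariances or the paired samples.

Several limits of the analysis should be kept in mind. The noise is white and Gaussian, the directions have no structure such as sparsity, and the weights in Eq. (10) use the signal strengths. Contiguity rules out vanishing error, but it allows tests that do somewhat better than guessing. We have not determined their best power, the best overlaps above threshold, or the behavior at $\kappa=1$.

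## Appendix A: Amplitudes and the two-view lemma

**Fluctuating amplitudes.** Models (1) and (2) both have the form $X=R_X+\sigma_Xev_x^\top$, $Y=R_Y+\sigma_Yev_y^\top$. In both, the amplitudes are independent of the noise and the directions, and

$$
(\sigma_X,\sigma_Y)=(a\sqrt T,\,b\sqrt T)+O_P(1).
$$

Changing the amplitudes by a vector of norm at most $L$ is a Gaussian mean shift of that norm. Its likelihood ratio has second moment at most $e^{L^2}$, in either direction. By the Cauchy–Schwarz inequality, $P(E)\le e^{L^2/2}P'(E)^{1/2}$ for every event $E$, where $P,P'$ are the two laws in either order.

Averaging over the amplitudes shows that each model is mutually contiguous with the fixed-amplitude model, jointly with the directions. The argument also applies when $b=0$, or when $a,b$ are bounded sequences.

**Proof of Lemma 1(i).** We use the second moment method [17]. By the above, we may fix the amplitudes at $\sigma_i^2=\theta_im_i$.

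Take two independent copies of the directions. Let $x$ be the overlap of the two copies of $e$, and let $y_i$ be the overlaps of the feature directions. The two conditional likelihood ratios satisfy

$$
\mathbb E_0[\Lambda\Lambda']=\exp\Big(x\sum_i\sigma_i^2y_i\Big).
$$

An overlap $y$ in dimension $m$ obeys $\mathbb Ee^{sy}\le e^{s^2/2m}$. For $s>1$ with $s^2\kappa<1$, it follows that

$$
\mathbb E\exp\Big(sx\sum_i\sigma_i^2y_i\Big)\le\mathbb E\,e^{s^2(\kappa+o(1))nx^2/2}\le(1-s^2\kappa-o(1))^{-1/2}.
$$

The second moment is bounded, which gives contiguity. For any estimate $\hat u$, the Cauchy–Schwarz inequality gives

$$
\mathbb E(\hat u\cdot e)^2\le\big(\mathbb E_0\|\mathbb E[\Lambda\,ee^\top\mid Z_1,Z_2]\|_F^2\big)^{1/2}=\Big(\mathbb E\,x^2e^{x\sum_i\sigma_i^2y_i}\Big)^{1/2}.
$$

The right side vanishes by Hölder's inequality, since $x\to0$.

**Proof of Lemma 1(ii).** Let $Z=(\sqrt{w_1}Z_1,\sqrt{w_2}Z_2)$. Separating the row along $e$ gives $Z^\top Z=H^\top H+\zeta\zeta^\top$. The blocks $\zeta_i=\sqrt{w_i}Z_i^\top e$ are Gaussian with limiting variance $\theta_i$ per entry. They are independent of each other and of the weighted noise matrix $H$. Define

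$$
\lambda(g)=\frac1g+\sum_i\frac{\gamma_iw_i}{1-w_ig},\qquad 0<g<\frac1{\max_iw_i}.
$$

This function is strictly convex, with a minimum $\lambda_+$ at some $g_*$. Standard sample-covariance results [18] give $\|H^\top H/n\|\to\lambda_+$. For $g<g_*$, they also show that the trace of block $i$ of $G=(\lambda(g)-H^\top H/n)^{-1}$, divided by $n$, tends to $\gamma_i/[\lambda(g)(1-w_ig)]$.

We have $\lambda(1)=1+\sum_i\gamma_i\theta_i$ and $\lambda'(1)=\kappa-1>0$. Hence $\lambda(1)>\lambda_+$, and $\lambda(g)=\lambda(1)$ for one $g<g_*$. Dividing this equation by $1-g$ gives $g\sum_i\gamma_iw_i\theta_i/(1-w_ig)=1$. Consequently,

$$
\frac1n\zeta^\top G\zeta\to\frac1{\lambda(1)}\sum_i\frac{\gamma_i\theta_i}{1-w_ig}=1.
$$

This is the outlier equation, whose left side is strictly decreasing in $\lambda$. The top eigenvalue therefore tends to $\lambda(1)$.

The corresponding eigenvector of $Z^\top Z$ is proportional to $G\zeta$, with $G$ evaluated at that eigenvalue, and $|G\zeta|=O_P(\sqrt n)$. Padding $\zeta_i$ with zeros, independence gives

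$$
\frac1n\zeta_i^\top G\zeta\to\frac{\gamma_i\theta_i}{\lambda(1)(1-w_ig)}>0 .
$$

The same eigenvector is proportional to $Z^\top\hat u$, which proves the claim. ∎

## Appendix B: Proof of Proposition 1

In this appendix, $q=N_X/T$ and $q'=N_Y/T$ are the finite-$T$ ratios, and all constants are computed from them. We write $|\cdot|$ for the Euclidean or Frobenius norm.

By Eq. (6) and Appendix A, it suffices to treat model (1) with $a^2=\alpha:=q\theta$ and $b=0$. We show that $C_{XY}$ is mutually contiguous with the null, and that no estimate based on it overlaps with $v_x$. Equation (3) converts the latter statement into the claim about $g_1$. The claim about $h_1$ follows by exchanging $X$ and $Y$.

### 1. Two tools

The first tool lets us avoid computing normalizing constants.

**Lemma 2.** *Let $P,P'$ be sequences of laws, and let $E$ be events with $P(E),P'(E)\to1$. Suppose that on $E$ we have $dP'/dP=\exp(m_T+\Delta)$, where $m_T$ is deterministic and $\Delta$ is tight under both laws. Then $P$ and $P'$ are mutually contiguous.*

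*Proof.* Choose $L$ so that $E\cap\{|\Delta|\le L\}$ has probability at least $1/2$ under both laws. Then $e^{m_T+L}\ge1/2$ and $e^{m_T-L}\le2$, so $m_T$ is bounded. The log-density ratio is thus tight under both laws, which gives mutual contiguity. ∎

**Lemma 3.** *Let $M_0$ be $X^\top X/T$ or $Q$ under the null model. Let $f$ be monotone and Lipschitz on $[0,\infty)$ and constant beyond a fixed point, uniformly in $T$. If $M\succeq0$ can be coupled to $M_0$ so that $M-M_0$ has bounded rank, then $\operatorname{tr}f(M)-\mathbb E\operatorname{tr}f(M_0)$ is tight.*

*Proof.* Interlacing gives $\operatorname{tr}f(M)-\operatorname{tr}f(M_0)=O(1)$.

The function $\sigma\mapsto f(\sigma^2)$ is Lipschitz. By the Hoffman–Wielandt inequality, its sum over the singular values of a matrix is $O(\sqrt T)$-Lipschitz in the Frobenius norm. Apply this to $X/\sqrt T$ and to $X^\top Y/T$. The squared gradient of $\operatorname{tr}f(M_0)$ with respect to $(X,Y)$ is then $O(1)$ in the first case and $O((\|X\|^2+\|Y\|^2)/T)$ in the second. The Gaussian Poincaré inequality bounds the variance by a constant. ∎

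### 2. Choice of constants

Let $z=z(1/\theta)$. Since $1/\theta>\tau$, we have $z>z_+$, and there is a unique $t\in(0,\tau)$ with $z(t)=z$.

The cubic $(s+1)(s+q)(s+q')-zs$ has the roots $t$ and $1/\theta$. From the product of its roots, the third is $-q/y$, where $y=t/(q'\theta)$. Evaluating the factored cubic at $s=-1$ and $s=-q$ gives

$$
z=(1+t)\Big(1+\frac1\theta\Big)\Big(\frac qy-1\Big)=\frac{q'(q+t)(1+\alpha)(1-y)}{t}.
$$

Thus $0<y<\min(1,q)$. Define

$$
B=1+\frac t{q'},\qquad A=B(1+t),\qquad c=\frac{(1-y)(q-y)}{y}>0.
$$

Using Eq. (4) and the definition of $y$, we obtain

$$
B=1+\frac{\alpha y}{q},\qquad A=(1+\alpha)(1-y),\qquad A+c=\frac{qB(1-y)}{y}. \tag{B1}
$$

Finally, set

$$
r^*=\Big(\frac{q+t}{z},\ 1+t,\ q'+t,\ q\Big),\qquad \varrho=r_1^*(A+c),\qquad \omega=\frac{\alpha}{1+\alpha}.
$$

All these constants have positive finite limits, and $r_1^*r_2^*r_3^*=t$. Fix $z_1$ strictly between the limits of $z_+$ and $z$.

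### 3. A change of variables and three laws

Introduce an auxiliary vector $v\in\mathbb R^{N_X}$. Let $\bar v=v/|v|$ and $\bar x=Xv/|Xv|$, and define

$$
r_1=|v|^2,\quad r_2=\frac{|X\bar v|^2}{T},\quad r_3=\frac{|Y^\top\bar x|^2}{T},\quad r_4=\frac{|(I-\bar v\bar v^\top)X^\top\bar x|^2}{T}.
$$

Then $v^\top Qv=r_1r_2r_3$.

With $S=I+(\sqrt B-1)\bar x\bar x^\top$, map $(X,Y,v)$ to

$$
X'=SX,\qquad Y'=S^{-1}Y,\qquad v'=(W'+c)^{1/2}v,\qquad\text{where } W'=X'^\top X'/T. \tag{B2}
$$

The last step multiplies the spectral measure of $v$ by a linear function, which is the classical Christoffel transform.

The map preserves $X^\top Y$. It is invertible almost everywhere, because $X'v=\sqrt B\,Xv$ determines $\bar x$.

At fixed $v$, use the coordinates $X\bar v$, $X(I-\bar v\bar v^\top)$, and $Y$. In these coordinates the map $(X,Y)\mapsto(X',Y')$ has a block triangular derivative with constant determinant. The full Jacobian is therefore a constant times $\det(W'+c)^{1/2}$.

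We compare three laws of $(X,Y,v)$.

- **The null law $P_0$.** Here $X,Y$ are pure noise. Given them, $v\sim\mathcal N\big(0,(z-Q_1)^{-1}/T\big)$, where $Q_1$ is $Q$ with its eigenvalues capped at $z_1$.

- **The intermediate law $P_*$.** For a small fixed $\varepsilon>0$, its density is proportional to
$$
\exp\Big(-\tfrac12|X|^2-\tfrac12|Y|^2-\tfrac T2v^\top(z-Q)v\Big)\,\mathbf 1\{|v^\top Qv-t|\le\varepsilon\}.
$$

- **The signal law $P_1$.** Draw $v'\sim\mathcal N(0,\varrho I/N_X)$. Draw $(X',Y')$ from model (1) with $a^2=\alpha$, $b=0$, and $v_x=v'/|v'|$. Then invert Eq. (B2). In primed variables, the density is proportional to
$$
\exp\Big(-\tfrac12|X'|^2-\tfrac12|Y'|^2+\frac{T\omega}{2}\,\frac{v'^\top W'v'}{|v'|^2}-\frac{Tq}{2\varrho}|v'|^2\Big).
$$

The matrix $C_{XY}$ has its null law under $P_0$ and its signal law under $P_1$. We prove that both $P_0$ and $P_1$ are mutually contiguous with $P_*$.

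The definitions give $v^\top W'v=Br_1r_2$ and $|W'v|^2=B^2r_1r_2(r_2+r_4)$. Hence

$$
|v'|^2=r_1(Br_2+c),\qquad \frac{v'^\top W'v'}{|v'|^2}=Br_2+\frac{B^2r_2r_4}{Br_2+c}. \tag{B3}
$$

### 4. Concentration of the four scalars

We claim that

$$
r=r^*+O_P(T^{-1/2})\quad\text{under both }P_*\text{ and }P_1. \tag{B4}
$$

*Under $P_*$.* Without the factor $\exp(Tr_1r_2r_3/2)$ and the indicator, the variables $Tzr_1$, $Tr_2$, $Tr_3$, $Tr_4$ are independent chi-squares. Their degrees of freedom are $N_X$, $T$, $N_Y$, and $N_X-1$. The extra factors do not involve $r_4$, so the claim for $r_4$ is immediate.

For $i\le3$, let $\delta_i=\log(r_i/r_i^*)$. The density of $\delta$ is proportional to $e^{TF/2}$ on the slab $t|e^{\delta_1+\delta_2+\delta_3}-1|\le\varepsilon$, where

$$
F=-\sum_{i=1}^3k_i\psi(\delta_i)+t\,\psi(\delta_1+\delta_2+\delta_3).
$$

Here $\psi(s)=e^s-1-s$ and $k=(q+t,\,1+t,\,q'+t)$.

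Because $t<\tau$, Eq. (5) gives $t\sum_ik_i^{-1}<1$. By the Cauchy–Schwarz inequality, the Hessian of $F$ at zero is then negative definite. Thus $F\le-c_1|\delta|^2$ on a fixed ball around zero, for some $c_1>0$.

Outside this ball, $\sum_ik_i\psi(\delta_i)\ge c_2|\delta|$ for some $c_2>0$, while the last term of $F$ is $O(\varepsilon^2)$ on the slab. For small $\varepsilon$, we therefore have $F\le-c_2|\delta|/2$ on the rest of the slab. The normalizing integral is at least of order $T^{-3/2}$, so $\delta=O_P(T^{-1/2})$.

*Under $P_1$.* Chi-square concentration gives

$$
|v'|^2=\varrho+O_P(T^{-1/2}),\qquad \frac{v'^\top W'v'}{|v'|^2}=1+\alpha+O_P(T^{-1/2}). \tag{B5}
$$

The vector $\bar x$ is a function of $(X',v')$ and so is independent of $Y'$. Therefore

$$
r_3=\frac{B|Y'^\top\bar x|^2}{T}=Bq'+O_P(T^{-1/2}),\qquad Bq'=r_3^*.
$$

Next, $r_1=v'^\top(W'+c)^{-1}v'$. In a basis starting with $v'/|v'|$, write $X'=(\sqrt{1+\alpha}\,\xi,\ H)$ with $\xi,H$ independent and standard normal. A Schur complement gives

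$$
\frac{|v'|^2}{r_1}=c+(1+\alpha)\,\frac cT\,\xi^\top\Big(\frac{HH^\top}{T}+c\Big)^{-1}\xi .
$$

The normalized trace of this resolvent equals $m+O_P(T^{-1})$ [19]. Here $m$ is the positive solution of the Marchenko–Pastur equation $1/m=c+q/(1+m)$. Substitution shows that $m=y/(q-y)$, so $cm=1-y$.

The Gaussian quadratic form divided by $T$ fluctuates by $O_P(T^{-1/2})$. By Eq. (B1), we obtain $|v'|^2/r_1=A+c+O_P(T^{-1/2})$.

With Eq. (B5) and the first identity in Eq. (B3), this proves the claim for $r_1$ and $r_2$. Equation (B1) also gives $A+ABq/(A+c)=1+\alpha$. The second identity in Eq. (B3) then proves the claim for $r_4$.

### 5. Comparison of the densities

*First, $P_1$ and $P_*$.* We have

$$
|X'|^2=|X|^2+T(B-1)(r_2+r_4),\qquad |Y'|^2=|Y|^2-T(1-B^{-1})r_3.
$$

On the slab, Eq. (B3) and the Jacobian therefore give

$$
\log\frac{dP_1}{dP_*}=\text{const}+\tfrac12\log\det(W'+c)+\tfrac T2\Phi(r), \tag{B6}
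$$

where

$$
\begin{aligned}
\Phi(r)={}&(1-B^{-1})r_3-(B-1)(r_2+r_4)+\omega\Big(Br_2+\frac{B^2r_2r_4}{Br_2+c}\Big)\\
&-\frac q\varrho\,r_1(Br_2+c)+zr_1-r_1r_2r_3 .
\end{aligned}
$$

All four derivatives vanish at $r^*$. Using $r_1^*r_2^*r_3^*=t$, $\ t/(1+t)=1-B/A$, and Eq. (B1),

$$
\begin{aligned}
\partial_1\Phi&=\frac{-q+zr_1^*-t}{r_1^*}=0,\\
\partial_2\Phi&=\frac BA-\frac B{1+\alpha}+\frac{\omega B^2qc}{(A+c)^2}-\frac{qB}{A+c}
=\frac{y}{1-y}\Big[\frac B{1+\alpha}+\frac{\omega(q-y)}{q}-1\Big]=0,\\
\partial_3\Phi&=1-\frac1B-\frac{t}{q'+t}=0,\\
\partial_4\Phi&=1-B+\frac{\omega AB}{A+c}=-\frac{\alpha y}{q}+\frac{\alpha y}{q}=0 .
\end{aligned}
$$

By Eq. (B4), $T[\Phi(r)-\Phi(r^*)]$ is tight under both laws, and the slab has probability tending to one under $P_1$.

Under $P_1$, the matrix $X'$ is a rank-one perturbation of pure noise. Under $P_*$, the part $X(I-\bar v\bar v^\top)$ is still Gaussian noise, so $X'=SX$ is a perturbation of pure noise of rank at most two. Under both laws, $\|W'\|\le L$ with probability tending to one, for a fixed $L$.

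Apply Lemma 3 with $f(s)=\log(c+\min(s,L))$. The log-determinant in Eq. (B6) is then tight around the same deterministic sequence under both laws. By Lemma 2, $P_1$ and $P_*$ are mutually contiguous.

*Second, $P_0$ and $P_*$.* Let $E=\{\|Q\|\le z_1,\ |v^\top Qv-t|\le\varepsilon\}$. On $E$,

$$
\log\frac{dP_0}{dP_*}=\text{const}+\tfrac12\log\det(z-Q).
$$

Equation (7) and concentration of Gaussian quadratic forms give $P_0(E)\to1$. Since $\tau\theta<1$, the signal produces no outlier (Sec. III B). Hence $P_1(E)\to1$, and so $P_*(E)\to1$.

Under $P_1$, the matrix $C_{XY}$ is a rank-one perturbation of a null cross covariance. Apply Lemma 3 with $f(s)=\log(z-\min(s,z_1))$. The log-determinant is tight around a common sequence under $P_0$ and $P_1$, and hence also under $P_*$. By Lemma 2, $P_0$ and $P_*$ are mutually contiguous.

It follows that $P_0$ and $P_1$ are mutually contiguous, and so are their marginal laws of $C_{XY}$.

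### 6. Reconstruction

Let $\hat v$ be a unit vector computed from $C_{XY}$, and let $W_0=X^\top X/T$. Under $P_0$, given $(X,Y)$, the vector $v$ is centered Gaussian with covariance of norm $O(1/T)$. Hence $\hat v^\top W_0^jv\to0$ in probability for each fixed $j$.

Equation (B2) gives

$$
W'=W_0+(B-1)\frac{W_0vv^\top W_0}{v^\top W_0v}.
$$

By induction, $W'^kv$ is a linear combination of $v,W_0v,\dots,W_0^kv$. Its coefficients are bounded in terms of $\|W_0\|$, because $v^\top W_0^{j+1}v\le\|W_0\|^j\,v^\top W_0v$.

Now approximate $\sqrt{s+c}$ uniformly by polynomials on a fixed interval that contains the spectrum of $W'$ with probability tending to one. This gives $\hat v\cdot v'\to0$ in probability under $P_0$.

By contiguity, the same holds under $P_1$. There $|v'|^2\to\varrho>0$ and $v'/|v'|=v_x$, so $\hat v\cdot v_x\to0$. ∎

## Appendix C: Strict improvement over the cross covariance

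Consider first the model of Lemma 1 at its threshold, $\gamma_1\theta_1^2+\gamma_2\theta_2^2=1$, with $\theta_1,\theta_2>0$. Write $k=\theta_1\theta_2$, $\ \sigma=\theta_1+\theta_2$, and $\theta=\sigma+k$. By the cubic equation for $\tau$, the inequality $\tau\theta<1$ is equivalent to

$$
J:=2+(1+\gamma_1+\gamma_2)\theta-\gamma_1\gamma_2\theta^3>0.
$$

Substituting $\gamma_1=s/\theta_1^2$ and $\gamma_2=(1-s)/\theta_2^2$ gives

$$
k^2J=\theta^3s^2-\theta(\theta^2+\theta_1^2-\theta_2^2)s+\theta\theta_1^2+k^2(2+\theta).
$$

We use the factorization

$$
(\theta^2+\theta_1^2-\theta_2^2)^2-4\theta^2\theta_1^2=[(\theta-\theta_1)^2-\theta_2^2][(\theta+\theta_1)^2-\theta_2^2]=k^2(4+\theta+\sigma)(\theta+\sigma).
$$

The discriminant of the quadratic in $s$ is therefore

$$
\theta^2k^2\big[(4+\theta+\sigma)(\theta+\sigma)-4\theta(2+\theta)\big].
$$

It is negative because $\sigma<\theta$. Thus $J>0$, which proves Proposition 2 for $q_X\ge1$.

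For $q_X<1$, apply the same result to the reduced model (9). Its combined spike is $(1+a^2)(1+\theta_Y\phi)-1=q_X\theta$. Its aspect ratios are $1/q_X$ and $q_Y/q_X$, so by Eq. (5) its minimizer is $\tau/q_X$. The product $\tau\theta$ is unchanged, and the claim follows. ∎

## References

[1] J. Baik, G. Ben Arous, and S. Péché, Ann. Probab. **33**, 1643 (2005); D. Paul, Statist. Sinica **17**, 1617 (2007).

[2] F. Benaych-Georges and R. R. Nadakuditi, J. Multivariate Anal. **111**, 120 (2012).

[3] A. Swain, S. A. Ridout, and I. Nemenman, *Better together: Cross and joint covariances enhance signal detectability in undersampled data*, arXiv:2507.22207.

[4] P. Mergny and L. Zdeborová, *Spectral thresholds in correlated spiked models and fundamental limits of partial least squares*, arXiv:2510.17561.

[5] V. Léger and F. Chatelain, *High-dimensional partial least squares: Spectral analysis and fundamental limitations*, arXiv:2512.15684.

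[6] C. Keup and L. Zdeborová, *Optimal thresholds and algorithms for a model of multi-modal learning in high dimensions*, arXiv:2407.03522.

[7] D. Hong, F. Yang, J. A. Fessler, and L. Balzano, SIAM J. Math. Data Sci. **5**, 222 (2023).

[8] T. Z. Baharav, P. B. Nicol, R. A. Irizarry, and R. Ma, *Stacked SVD or SVD stacked?*, arXiv:2507.22170.

[9] Z. Li, *The algorithmic phase transition in correlated spiked models*, arXiv:2511.06040.

[10] H. Du, H. Hu, and S. Lepsveridze, *Optimal spectral algorithms for correlated two-view models in high dimensions*, arXiv:2605.19364.

[11] A. Onatski, M. J. Moreira, and M. Hallin, Ann. Statist. **41**, 1204 (2013).

[12] I. M. Johnstone and A. Onatski, Ann. Statist. **48**, 1231 (2020).

[13] Q. Chen, R. Skerk, J. Barbier, F. Camilli, J. Ma, and H. Zhang, *Information-theoretic limits for rectangular spiked matrix models with rotationally invariant noise*, arXiv:2610.16797.

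[14] Z. Burda, A. Jarosz, G. Livan, M. A. Nowak, and A. Swiech, Phys. Rev. E **82**, 061114 (2010).

[15] J. R. Ipsen and M. Kieburg, Phys. Rev. E **89**, 032106 (2014).

[16] S. de Jong and H. A. L. Kiers, Chemom. Intell. Lab. Syst. **14**, 155 (1992).

[17] A. Montanari, D. Reichman, and O. Zeitouni, Adv. Neural Inf. Process. Syst. **28** (2015); J. Banks, C. Moore, R. Vershynin, N. Verzelen, and J. Xu, IEEE Trans. Inf. Theory **64**, 4872 (2018).

[18] J. W. Silverstein and S.-I. Choi, J. Multivariate Anal. **54**, 295 (1995); Z. D. Bai and J. W. Silverstein, Ann. Probab. **26**, 316 (1998).

[19] Z. D. Bai and J. W. Silverstein, Ann. Probab. **32**, 553 (2004).
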